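# Sobolev algebras on fractals and manifolds: pretangents and the critical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the bounded functions in the Sobolev space $H^{\sigma,p}$ of a diffusion obey the fractional Leibniz rule. First, on a doubling space with a Gaussian or sub-Gaussian upper heat kernel bound, we read off a critical order $\sigma_p$ from the energy measures of harmonic functions. For $0<\sigma<2$ the rule holds below $\sigma_p$ and fails above it. Second, under two-sided bounds it fails at $\sigma_p$ too, if $\sigma_p<2$. On geodesic spaces with walk dimension greater than $2$, such as Sierpinski carpets, this gives the exact range among all $\sigma>0$. Last, we compute examples. On the Sierpinski gasket, $\sigma_2=4-\log 33/\log 5$.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Energy measures of harmonic functions. 4. The Leibniz rule: $\sigma<\sigma_p$. 5. The Leibniz rule: $\sigma\ge\sigma_p$. 6. Examples. 7. On the assumption (A2).

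## 1. Introduction

The multiplication of Sobolev functions of fractional order is a basic tool in nonlinear analysis. The Euclidean theory goes back to Strichartz [S1] and to Kato and Ponce [KP]. See [CRT, BBR, BCF, BF] for Lie groups, manifolds and Dirichlet spaces, and [BST, S2, CR] for fractals.

Let $L\ge0$ generate a symmetric diffusion, and let $H^{\sigma,p}$ be the domain of $L^{\sigma/2}$ in $L^p$, $1<p<\infty$. We say that $A(\sigma,p)$ holds if $H^{\sigma,p}\cap L^\infty$ is an algebra in which

$$\|L^{\sigma/2}(fg)\|_p\le C\big(\|f\|_\infty\|L^{\sigma/2}g\|_p+\|g\|_\infty\|L^{\sigma/2}f\|_p\big).$$

In $\mathbb R^n$ this is true for all $\sigma>0$. The Sobolev algebra problem asks for which $(\sigma,p)$ it is true on a given space.

For doubling spaces with a Gaussian upper bound, Bernicot, Coulhon and Frey [BCF] gave sufficient conditions when $\sigma<1$. Among them are $p\le2$, and $\sigma<\eta$ if the semigroup has Hölder regularity $\eta$. Bernicot and Frey [BF] obtained the range $\sigma<\min\{1,q/p\}$ from an $L^q$ gradient bound. On the negative side, Ben-Bassat, Strichartz and Teplyaev [BST] showed that the domain of the Laplacian on the Sierpinski gasket is not an algebra. Coulhon and Rogers [CR] found fractals on which the property fails for a wide range of fractional orders. To our knowledge, the exact range has not been found even for the gasket with $p=2$.

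Our method comes from the work of Cao and Qiu [CQ1] on boundary behavior on p.c.f. self-similar sets. They attach to a function its *pretangent*, the sequence of its (multi)harmonic approximations on cells shrinking to a boundary point. The function splits into a part rebuilt from the increments of this sequence and a harmless remainder. A critical order occurs when the Sobolev weight equals a decay rate of harmonic functions. We perform this splitting at all points at once, and we measure the decay of harmonic functions in $L^p$ mean. Self-similarity is then no longer needed.

We now state the results. Assumption **(A1)** is volume doubling together with an upper heat kernel bound of walk dimension $\beta\ge2$, and **(A2)** is the near-diagonal lower bound (Section 2). Write $\nu_h$ for the energy measure of $h$. Let $\sigma_p$ be the supremum of the $\sigma\le2$ for which

$$r^\beta\left\|\frac{\nu_h(B(\cdot,r)\cap 2B)}{\mu(B(\cdot,r))}\right\|_p\le C\Big(\frac rR\Big)^{\beta\sigma/2}\mu(B)^{1/p}\sup_{4B}|h|^2,\qquad 0<r\le R,$$

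uniformly over balls $B$ of radius $R$ and functions $h$ harmonic in $4B$ (Definition 3.2).

**Theorem 1.** *Assume (A1), and let $1<p<\infty$, $0<\sigma<2$.*

*(a). $A(\sigma,p)$ holds if $\sigma<\sigma_p$, and fails if $\sigma>\sigma_p$.*

*(b). If (A2) also holds, then $A(\sigma,p)$ holds if and only if $\sigma<\sigma_p$.*

The positive part already enlarges the known ranges. For instance, when $\beta=2$, the condition $\sigma<\eta$ becomes $\sigma<2\eta+2(1-\eta)/p$.

Next, the failure found in [CR] occurs for every $p$, and for every anomalous diffusion with two-sided bounds on a geodesic space.

**Theorem 2.** *Assume (A1) and (A2) with $\beta>2$ and a geodesic metric, and let $1<p<\infty$. Then $2/p<\sigma_p<2$. Among all $\sigma>0$, $A(\sigma,p)$ holds if and only if $\sigma<\sigma_p$.*

On manifolds, the order $2$ corresponds to a classical condition.

**Theorem 3.** *On a complete noncompact Riemannian manifold satisfying (A1) and (A2) with $\beta=2$, $A(2,p)$ holds if and only if the Riesz transform $\nabla L^{-1/2}$ is bounded on $L^{2p}$.*

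We do not treat $\sigma>2$ in the Gaussian case. Lastly, the critical order can be computed.

**Theorem 4.** *Let $\sigma>0$, and let $L$ be the standard Neumann Laplacian. On the Sierpinski gasket, $H^{\sigma,2}\cap L^\infty$ is an algebra if and only if*

$$\sigma<4-\frac{\log33}{\log5}\approx1.8275.$$

*On the Vicsek set, $H^{\sigma,p}\cap L^\infty$ is an algebra if and only if $\sigma<\big(4\log3+\frac2p\log\frac53\big)/\log15$.*

Several other ideas are borrowed. Comparison with harmonic functions on shrinking balls goes back to Campanato, and the use of square functions of differences to Stein [St] and Strichartz [S1]. Criteria for the Riesz transform in terms of harmonic functions are due to Shen [Sh] and to Coulhon, Jiang, Koskela and Sikora [CJKS]. The passage from summability to exponential decay is Datko's [Da]. Theorem 2 quantifies a chaining argument of Kajino and Murugan [KM1]. Sums like those in Section 6.1 occur in the study of energy measures [ST] and of Besov spaces [CQ2].

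Section 2 fixes the setting. Section 3 defines the critical order and relates it to the heat semigroup. Section 4 constructs the pretangents and proves the Leibniz rule. Section 5 completes the proofs of Theorems 1–3, and Section 6 proves Theorem 4. Section 7 shows that (A2) cannot be dropped from Theorem 1(b).

## 2. Preliminaries

### 2.1. Dirichlet spaces

Let $(X,d)$ be a connected metric space, not a single point, whose closed balls are compact. Let $\mu$ be a Radon measure of full support, and $(\mathcal E,\mathcal F)$ a strongly local regular Dirichlet form on $L^2(\mu)$; see [FOT]. Its generator is $-L$, and $P_t=e^{-tL}$. Functions are real valued. Energy measures are normalized by

$$\int\varphi\,d\nu_f=\mathcal E(f,f\varphi)-\tfrac12\mathcal E(f^2,\varphi).$$

A function $h\in\mathcal F_{loc}(U)$ is *harmonic* in the open set $U$ if $\mathcal E(h,\varphi)=0$ for all $\varphi\in\mathcal F$ compactly supported in $U$.

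We write $V(x,r)=\mu(B(x,r))$, $\langle f\rangle_B$ for the mean of $f$ on $B$, and $M$ for the uncentered Hardy–Littlewood maximal operator. Fix $\beta\ge2$. We always assume

**(A1)**: *$V(x,2r)\lesssim V(x,r)$, $P_t1=1$, and $P_t$ has a continuous positive kernel with*

$$p_t(x,y)\le\frac{C}{V(x,t^{1/\beta})}\exp\Big(-c\big(d(x,y)^\beta/t\big)^{1/(\beta-1)}\Big),\qquad t>0.$$

Where it is mentioned, we also assume

**(A2)**: *$p_t(x,y)\ge c/V(x,t^{1/\beta})$ whenever $d(x,y)\le ct^{1/\beta}$.*

With $d=d(x,y)$, (A1) gives directly

$$p_t(x,y)\lesssim\frac{\min\{1,t/d^\beta\}}{V(x,d)},\qquad P_t1_{X\setminus B(x,r)}(x)\lesssim\frac t{r^\beta}.\tag{2.1}$$

Let $K_r$ be the operator with kernel $K_r(x,y)=V(y,r)^{-1}(1+d(x,y)/r)^{-N}$, where $N$ is large. Both $K_r$ and its adjoint are dominated by $CM$, and $p_t\lesssim K_r$ for $t\asymp r^\beta$. The kernel changes by a bounded factor if $r$ is doubled, or if $x$ or $y$ moves by $O(r)$.

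We use the following standard facts; see [Ba, GH, GHL, KM2]. There is $R_0\in(0,\infty]$, infinite if $X$ is unbounded, such that they hold for balls $B$ of radius $r\le8R_0$. Under (A1), the Green operator $G_B$ with zero boundary values satisfies

$$G_B1\le C_0r^\beta,\qquad G_B1\ge c_0r^\beta\ \text{ on }\tfrac12B,\tag{2.2}$$

with $0<c_0<C_0$. Under (A1) and (A2), we have the mean value and Poincaré inequalities

$$\sup_{\frac12B}h^2\lesssim\langle h^2\rangle_B,\qquad\int_B|f-\langle f\rangle_B|^2d\mu\lesssim r^\beta\nu_f(A_0B),\tag{2.3}$$

for $h$ harmonic in $B$ and $f\in\mathcal F_{loc}(A_0B)$, where $A_0\ge1$ is a constant. In that case there is also $\eta\in(0,1]$ such that $\operatorname{osc}_{\varepsilon B}h\lesssim\varepsilon^\eta\sup_B|h|$ for $0<\varepsilon\le1$.

A ball of radius at most $R_0$ is called *admissible*. Throughout, $r_n=2^{-n}$ and $t_n=r_n^\beta$ for $n\in\mathbb Z$.

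### 2.2. Sobolev spaces and products

We always write $s=\sigma/2$, and $1<p<\infty$ unless stated otherwise. For $0<s<1$, a function $f\in L^p$ belongs to $H^{\sigma,p}$ if and only if

$$c_s\int_\varepsilon^\infty(f-P_tf)\,t^{-1-s}dt,\qquad c_s=s/\Gamma(1-s),$$

converges in $L^p$ as $\varepsilon\to0$. The limit is $L^sf$ [BBW]. Define

$$\omega_tf(x)=\int p_t(x,y)(f(y)-f(x))^2d\mu(y),\qquad \mathcal Sf=\Big(c_s\int_0^\infty\omega_tf\;t^{-1-s}dt\Big)^{1/2}.$$

By (2.1), $\mathcal Sf(x)^2=\int J(x,y)(f(y)-f(x))^2d\mu(y)$ with a symmetric kernel

$$J(x,y)\lesssim V(x,d(x,y))^{-1}d(x,y)^{-\beta s}.\tag{2.4}$$

**Lemma 2.1.** *Let $f\in H^{\sigma,p}\cap L^\infty$.*

*(a). If $0<\sigma<2$, then $f^2\in H^{\sigma,p}$ if and only if $\mathcal Sf\in L^{2p}$. Moreover, $A(\sigma,p)$ is equivalent to the validity, for all such $f$, of*

$$\|\mathcal Sf\|_{2p}^2\lesssim\|f\|_\infty\|L^sf\|_p.\tag{2.5}$$

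*(b). If $0<\sigma\le2$, then $f\in H^{\sigma/2,2p}$ and $\|L^{s/2}f\|_{2p}^2\lesssim\|f\|_\infty\|L^sf\|_p$.*

*Proof.* (a). Since $P_t1=1$,

$$fg-P_t(fg)=f(g-P_tg)+g(f-P_tf)-\int p_t(\cdot,y)(f(y)-f)(g(y)-g)\,d\mu(y).$$

Integrate against $c_st^{-1-s}dt$ over $(\varepsilon,\infty)$. For $g=f$, monotone convergence gives the first claim and the formula $(\mathcal Sf)^2=2fL^sf-L^s(f^2)$. So $A(\sigma,p)$ implies (2.5). Conversely, the last term is dominated after integration by $\mathcal Sf\cdot\mathcal Sg$. Thus (2.5), dominated convergence and $2\sqrt{ab}\le a+b$ give $A(\sigma,p)$.

(b). This is Hedberg's pointwise argument. We have

$$f-P_tf=\frac1{\Gamma(s)}\int_0^\infty\big(u^{s-1}-1_{u>t}(u-t)^{s-1}\big)P_uL^sf\,du.$$

Hence $|f-P_tf|\lesssim\min\{\|f\|_\infty,t^sM(L^sf)\}$, and

$$\int_0^\infty|f-P_tf|\,t^{-1-s/2}dt\lesssim\big(\|f\|_\infty M(L^sf)\big)^{1/2}.$$

Take $L^{2p}$ norms. $\square$

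We also need a square function estimate. For $1<q<\infty$, $L$ has a bounded holomorphic functional calculus on $L^q$ in a sector of half-angle less than $\pi/2$ [Co]. By Khintchine's inequality,

$$\Big\|\Big(\sum_n|\psi(t_nL)g|^2\Big)^{1/2}\Big\|_q\lesssim\|g\|_q\tag{2.6}$$

for $\psi(z)=z^{-s/2}(1-e^{-z})$ and for $\psi(z)=z^{1-s/2}e^{-z/2}$, where $0<s<1$.

## 3. Energy measures of harmonic functions

### 3.1. An extension lemma

We cannot localize a harmonic function by multiplying it by a cutoff, since multiplication is the operation under study. In [CQ1] this difficulty is met with the bump functions of [RST]. Here we use an $L^1$ penalty, which is known to force compact support in variational problems [Br].

**Lemma 3.1.** *Let $B=B(x,R)$ be admissible, and let $h$ be harmonic in $4B$ with $|h|\le1$. There is $f$ in the domain of $L$, supported in $4B$, such that*

$$f=h\ \text{ on }\tfrac52B,\qquad|f|\le1,\qquad|Lf|\lesssim R^{-\beta}.$$

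*Proof.* Put $g=h1_{3B}$. For $\lambda>0$, minimize

$$I(f)=\tfrac12\mathcal E(f)+\lambda\|f-g\|_1$$

over $\mathcal F\cap L^1$. Truncation at $\pm1$ does not increase $I$, so there is a minimizing sequence bounded by $1$ and bounded in $\mathcal F$. By convexity and Fatou's lemma there is a minimizer $f$ with $|f|\le1$. Varying $f$ gives

$$|\mathcal E(f,\varphi)|\le\lambda\|\varphi\|_1,\qquad\varphi\in\mathcal F\cap L^1.\tag{3.1}$$

Let $w=f-g$, $\theta=1-c_0/C_0$ and $\Omega(a)=\{y:|d(x,y)-3R|>a\}$. Note that $g$ is harmonic in $\Omega(0)$.

*Claim: Suppose that $|w|\le b$ on $\Omega(a)$, and that $C_0\lambda\delta^\beta=b$ with $\delta\le R$. Then $|w|\le\theta b$ on $\Omega(a+\delta)$.*

Let $D=B(y,\delta)$ with $y\in\Omega(a+\delta)$, so that $\overline D\subset\Omega(a)$. Choose $\tilde w\in\mathcal F$ with $\tilde w\le b$ and $\tilde w=w$ near $\overline D$. Put $u=\lambda G_D1$ and $\varphi=(\tilde w+u-b)_+$. By (2.2), $u\le b$. Hence $0\le\varphi\le u$ and $\varphi\le w_+$. In particular, $\varphi$ has zero boundary values on $D$, and $|w-\varphi|=|w|-\varphi$. Harmonicity of $g$ and strong locality give

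$$\mathcal E(f,\varphi)=\mathcal E(\tilde w+u,\varphi)-\mathcal E(u,\varphi)=\mathcal E(\varphi)-\lambda\int\varphi\,d\mu.$$

Therefore $I(f-\varphi)-I(f)=-\frac12\mathcal E(\varphi)$. This forces $\mathcal E(\varphi)=0$, and then $\lambda\int\varphi\,d\mu=\mathcal E(u,\varphi)=0$. So $w\le b-u\le\theta b$ on $\frac12D$. The same argument applies to $-w$, and the claim follows.

Start from $a=0$, $b=2$ and iterate. The successive radii are $\delta_k=(2\theta^k/(C_0\lambda))^{1/\beta}$, and their sum is $R/2$ for a suitable $\lambda\asymp R^{-\beta}$. Thus $f=g$ on $\Omega(R/2)$. By (3.1), $\mathcal E(f,\cdot)$ is represented by a function bounded by $\lambda$. By locality this function is supported in $4B$, so it lies in $L^2$ and equals $Lf$. $\square$

Such an $f$ belongs to $H^{2,p}$ for every $p$. The moment inequality gives

$$\|L^sf\|_p\lesssim R^{-\beta s}\mu(B)^{1/p},\qquad 0<s\le1.\tag{3.2}$$

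Since $\nu_f(X)=\int fLf\,d\mu\lesssim R^{-\beta}\mu(B)$, we also obtain the Caccioppoli inequality

$$\nu_h(\tfrac52B)\lesssim R^{-\beta}\mu(B)\sup_{4B}|h|^2.\tag{3.3}$$

### 3.2. The critical order

For a measure $\nu$, put $\nu^{(r)}(y)=\nu(B(y,r))/V(y,r)$ and $N_p(\nu,r)=\|\nu^{(r)}\|_p$.

**Definition 3.2.** Let $1\le p\le\infty$ and $0\le\sigma\le2$. We say that $D(\sigma,p)$ holds if

$$r^\beta N_p(\nu_h|_{2B},r)\lesssim(r/R)^{\beta\sigma/2}\mu(B)^{1/p}\sup_{4B}|h|^2$$

for all admissible $B=B(x,R)$, all bounded $h$ harmonic in $4B$, and all $0<r\le R$. The *critical order* $\sigma_p$ is the supremum of these $\sigma$.

By (3.3), the inequality is automatic when $r\asymp R$.

**Lemma 3.3.** *$\sigma_p$ is a concave function of $1/p\in[0,1]$, and so it is continuous for $1<p<\infty$. We have $\sigma_1=2$ and $\sigma_\infty\ge0$. Under (A2), $\sigma_\infty\ge4\eta/\beta$.*

*Proof.* Since $N_1(\nu,r)\asymp\nu(X)$, (3.3) gives $D(2,1)$. If $r\le R/2$ and $B(y,r)$ meets $2B$, apply (3.3) on $B(y,r/2)$ to $h$ minus a constant. This gives

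$$r^\beta\nu_h^{(r)}(y)\lesssim(\operatorname{osc}_{B(y,2r)}h)^2.$$

Hence $D(0,\infty)$ holds, and under (A2) so does $D(4\eta/\beta,\infty)$. Concavity follows from Hölder's inequality. $\square$

**Remark.** Suppose that $\beta=2$, $d\nu_f=|\nabla f|^2d\mu$, and $\|\nabla f\|_q^2\lesssim\|f\|_q\|Lf\|_q$ for some $q\ge2$. This is the gradient bound used in [BCF, BF]. Lemma 3.1 then gives $D(2,q/2)$. So $\sigma_p=2$ for $p\le q/2$, and

$$\sigma_p\ge\frac qp+\Big(1-\frac q{2p}\Big)\sigma_\infty\qquad\text{for }p\ge q/2.\tag{3.4}$$

### 3.3. Two lemmas

Write $P_u\nu=\int p_u(\cdot,y)\,d\nu(y)$. Let $f\in H^{2,2}\cap H^{2,p}\cap L^\infty$. For $\varphi\in C_c(X)$,

$$\frac d{du}\int f^2P_u\varphi\,d\mu=-\mathcal E(f^2,P_u\varphi)=2\int P_u\varphi\,d\nu_f-2\int(fLf)P_u\varphi\,d\mu.$$

Integrate in $u$ and use $\omega_tf=P_t(f^2)-f^2+2f(f-P_tf)$. We get

$$\omega_tf=2\int_0^tP_u\nu_f\,du+\varepsilon_t,\qquad\|\varepsilon_t\|_p\le4t\|f\|_\infty\|Lf\|_p.\tag{3.5}$$

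**Lemma 3.4.** *Assume $D(\sigma,p)$ with $\sigma>0$. For $B$ and $h$ as in Definition 3.2, and $t\le R^\beta$,*

$$\|\omega_t(h1_{4B})\|_{L^p(B)}\lesssim(t/R^\beta)^{s}\mu(B)^{1/p}\sup_{4B}|h|^2.$$

*Proof.* Assume $|h|\le1$, and take $f$ from Lemma 3.1. On $B$, (2.1) gives

$$\omega_t(h1_{4B})\le\omega_tf+CtR^{-\beta},\qquad P_u(\nu_f|_{X\setminus2B})\lesssim\frac{\nu_f(X)}{\mu(B)}\lesssim R^{-\beta}.$$

Let $\nu=\nu_f|_{2B}=\nu_h|_{2B}$ and $u=r^\beta$. We have $p_u(x,y)\lesssim\langle K_r(x,\cdot)\rangle_{B(y,r)}$, so $P_u\nu\lesssim K_r(\nu^{(r)})$ by Fubini's theorem. Therefore

$$\|P_u\nu\|_p\lesssim N_p(\nu,r)\lesssim u^{s-1}R^{-\beta s}\mu(B)^{1/p}.$$

Insert these bounds in (3.5), and use $0<s\le1$. $\square$

**Lemma 3.5.** *Let $0<s<1$, $R>0$ and $f\in H^{2,2}\cap H^{2,p}\cap L^\infty$. Then*

$$\Big(\sum_{r_n\le R}\big[t_n^{1-s}N_p(\nu_f,r_n)\big]^p\Big)^{1/p}\lesssim\|\mathcal Sf\|_{2p}^2+R^{\beta(1-s)}\|f\|_\infty\|Lf\|_p.$$

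*Proof.* By (2.1) there is $a\in(0,\frac12]$ such that $P_u1_{B(y,r)}(y)\ge\frac12$ for $u\le ar^\beta$. For such $u$,

$$\nu_f(B(z,r))\le2\int_{B(z,2r)}P_u\nu_f\,d\mu.$$

Let $F_n$ be the mean of $P_u\nu_f$ over $at_{n+1}<u<at_n$. Then $\nu_f^{(r_n)}\lesssim MF_n$, and so $N_p(\nu_f,r_n)\lesssim\|F_n\|_p$. Also,

$$\sum_{r_n\le R}t_n^{1-s}F_n\lesssim\int_0^{R^\beta/2}u^{-s}P_u\nu_f\,du\lesssim\int_0^{R^\beta}t^{-1-s}\int_0^tP_u\nu_f\,du\,dt.$$

By (3.5), the $L^p$ norm of the last expression is controlled by the right side of the lemma. Finally, $\sum\|g_n\|_p^p\le\|\sum g_n\|_p^p$ for nonnegative functions $g_n$. $\square$

## 4. The Leibniz rule: $\sigma<\sigma_p$

By Lemma 2.1, the positive part of Theorem 1 follows from the next result.

**Theorem 4.1.** *If $0<\sigma<\sigma_p$, then $\|\mathcal Sf\|_{2p}\lesssim\|L^{s/2}f\|_{2p}$ for all $f\in H^{\sigma/2,2p}$.*

The space $(1+L)^{-s/2}(L^2\cap L^{2p})$ is dense in $H^{\sigma/2,2p}$. By Fatou's lemma we may therefore assume $f\in L^2$. Fix an integer $m$ with $r_m\le R_0$. The constants below do not depend on $m$.

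### 4.1. Pretangents

For $n\ge m$, choose a maximal $r_n$-separated set $X_n\subset X$ and a Borel map $z_n:X\to X_n$ with $d(x,z_n(x))<r_n$. Put $B_n^x=B(z_n(x),4r_n)$. Then

$$B(x,3r_n)\subset B_n^x\subset B(x,5r_n),$$

so these balls decrease to $\{x\}$.

**Definition 4.2.** The *pretangent* of $f$ at $x$ is the sequence

$$h_n^x=P_{t_n}f-G_{B_n^x}(LP_{t_n}f),\qquad n\ge m.$$

Its *increments* are $d_n^x=(h_n^x-h_{n-1}^x)1_{B_n^x}$, where $h_{m-1}^x=0$.

Both $h_n^x$ and $d_n^x$ are harmonic in $B_n^x$. Only countably many functions occur, and we fix Borel versions for which the sup norm bounds below hold everywhere. Put $g_{m-1}=|f|$. For $n\ge m$, put

$$g_n=|f-P_{t_n}f|+|t_nLP_{t_n/2}f|,\qquad e_n^2=K_{r_n}(g_n^2+g_{n-1}^2),$$

and let $\mathbf e=\sum_{n\ge m}t_n^{-s}e_n^2$.

**Lemma 4.3.** *We have*

$$\sup|d_n^x|\lesssim e_n(x),\qquad\langle|f-h_n^x|^2\rangle_{B_n^x}\lesssim e_n(x)^2,\tag{4.1}$$

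$$\|\mathbf e\|_p\lesssim\|L^{s/2}f\|_{2p}^2+t_m^{-s}\|f\|_{2p}^2.\tag{4.2}$$

*Proof.* By (2.2) and Jensen's inequality,

$$\sup_{B_n^x}|h_n^x-P_{t_n}f|^2\lesssim\sup_{B_n^x}(P_{t_n/2}g_n)^2\lesssim K_{r_n}(g_n^2)(x).\tag{4.3}$$

This gives the second bound in (4.1). For $n>m$, the first follows from (4.3) at the indices $n$ and $n-1$, together with

$$P_{t_n}f-P_{t_{n-1}}f=P_{t_n}(f-P_{t_{n-1}}f)-P_{t_{n-1}}(f-P_{t_n}f).$$

For $n=m$, use $|P_{t_m}f|\le P_{t_m}g_{m-1}$ instead.

For $0\le\phi\in L^{p'}$,

$$\int\mathbf e\,\phi\,d\mu\lesssim\int\sum_{n\ge m-1}t_n^{-s}g_n^2\;M\phi\,d\mu.$$

Now (4.2) follows from (2.6) applied to $L^{s/2}f$. $\square$

For almost every $x$, both $\mathbf e(x)$ and $\sum t_n^{-s}g_n(x)^2$ are finite. At such a point we split

$$f=u^x+v^x,\qquad u^x=\sum_{n\ge m}d_n^x.\tag{4.4}$$

The series converges uniformly by (4.1). It telescopes, so that $u^x=h_n^x$ on $B_n^x\setminus B_{n+1}^x$, and $u^x=0$ outside $B_m^x$. By (4.3), $u^x(x)=\lim P_{t_n}f(x)=f(x)$. Formula (4.4) is the counterpart of the recovering map and the splitting in [CQ1, Theorems 4.5 and 4.7].

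### 4.2. Proof of Theorem 4.1

We have $\mathcal Sf(x)\le\mathcal Su^x(x)+\mathcal Sv^x(x)$.

*Step 1: the remainder.* Since $v^x(x)=0$, (2.4) and (4.1) give

$$\mathcal Sv^x(x)^2\lesssim\mathbf e(x)+\int_{d(x,y)\ge r_m}J(x,y)f(y)^2d\mu(y).$$

By Schur's test, the last term has $L^p$ norm at most $Ct_m^{-s}\|f\|_{2p}^2$.

*Step 2: the increments.* Put

$$W_jg=\int_{t_{j+1}}^{t_j}\omega_tg\;t^{-1-s}dt,\qquad T_k(x)=\sum_{n\ge m}W_{n+k}d_n^x(x),\quad k\in\mathbb Z.$$

Each map $g\mapsto W_jg(x)^{1/2}$ is a seminorm. By Minkowski's inequality,

$$\mathcal Su^x(x)\lesssim\sum_{k\in\mathbb Z}T_k(x)^{1/2}.\tag{4.5}$$

For $k\le0$ we use $\omega_tg\le4\sup|g|^2$ and obtain $T_k\lesssim2^{k\beta s}\mathbf e$.

Let $k>0$. By Lemma 3.3, $D(2s_1,p_1)$ holds for some $s_1>s$ and $p_1\in(p,\infty)$. Fix $n$, and partition $X$ into the sets $E$ on which $z_n$ and $z_{n-1}$ are constant (only $z_m$ if $n=m$). On such a set, $d_n^x$ is a single function $d_E$, and $E\subset B_E:=B(z_n,r_n)$. By doubling, the balls $B_E$ have bounded overlap. By (4.1), $\sup|d_E|\lesssim\inf_{B_E}e_n$.

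For $0\le\phi\in L^{p'}$, let $\Phi=(M(\phi^{p_1'}))^{1/p_1'}$. Hölder's inequality and Lemma 3.4 give

$$\begin{aligned}\int_EW_{n+k}d_E\;\phi\,d\mu&\lesssim t_{n+k}^{-s}\,2^{-k\beta s_1}\sup|d_E|^2\,\mu(B_E)\,\langle\phi^{p_1'}\rangle_{B_E}^{1/p_1'}\\&\lesssim2^{-k\beta(s_1-s)}\int_{B_E}t_n^{-s}e_n^2\,\Phi\,d\mu.\end{aligned}$$

Sum over $E$ and $n$. Since $p_1'<p'$, we have $\|\Phi\|_{p'}\lesssim\|\phi\|_{p'}$. Hence

$$\|T_k\|_p\lesssim2^{-k\beta(s_1-s)}\|\mathbf e\|_p.$$

*Step 3: conclusion.* The series (4.5) thus converges in $L^{2p}$. With Step 1 and (4.2), we get

$$\|\mathcal Sf\|_{2p}^2\lesssim\|L^{s/2}f\|_{2p}^2+t_m^{-s}\|f\|_{2p}^2.$$

If $X$ is unbounded, let $m\to-\infty$. If $X$ is compact, replace $f$ by $f-\langle f\rangle_X$. Since $\inf p_1(x,y)>0$, the semigroup decays exponentially on the mean zero functions in $L^{2p}$. For these functions, $\|f\|_{2p}\lesssim\|L^{s/2}f\|_{2p}$. $\square$

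## 5. The Leibniz rule: $\sigma\ge\sigma_p$

### 5.1. Proof of Theorem 1

Assume $A(\sigma,p)$ with $0<\sigma<2$. Let $B=B(x,R)$ be admissible and $h$ bounded and harmonic in $4B$. Apply (2.5), (3.2) and Lemma 3.5 to the extension of $h$ from Lemma 3.1. This gives

$$\sum_{r_n\le R}\big[t_n^{1-s}N_p(\nu_h|_{2B},r_n)\big]^p\lesssim R^{-\beta sp}\mu(B)\sup_{4B}|h|^{2p}.\tag{5.1}$$

Keeping one term at a time, we obtain $D(\sigma,p)$. So $\sigma\le\sigma_p$, which completes the proof of (a).

Now assume (A2). We use the whole sum in (5.1) to show that $\sigma<\sigma_p$. Let $|h|\le1$, and choose $m_0$ with $R/8<r_{m_0}\le R/4$. For $n,m\ge m_0$, put

$$\xi_n=t_n^{1-s}\nu_h^{(r_n)},\quad U_n=B(x,2R+r_n),\quad b_n=\int_{U_n}\xi_n^p\,d\mu,\quad a_m=\sum_{n\ge m}b_n.$$

These quantities involve $\nu_h$ only on $\frac52B$.

Fix $k$ with $2^k\ge8A_0+1$. Let $m\ge m_0+k$, and let $B'$ be a ball of radius $r_m$ centered in $U_m$. Then $B'\subset U_{m-k}$, and $8A_0B'\subset B(y,r_{m-k})$ for every $y\in B'$. By (2.3), with $c=\langle h\rangle_{8B'}$,

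$$t_m^{-s}\sup_{4B'}|h-c|^2\lesssim t_m^{1-s}\frac{\nu_h(8A_0B')}{\mu(B')}\lesssim\inf_{B'}\xi_{m-k}.$$

So (5.1), applied to $h-c$ on $B'$, yields

$$\sum_{n\ge m}\int_{B'}\xi_n^p\,d\mu\lesssim\int_{B'}\xi_{m-k}^p\,d\mu.$$

Cover $U_m$ by such balls with bounded overlap. Since the sets $U_n$ decrease, we get $a_m\le Cb_{m-k}$.

By (3.3), $b_n\lesssim R^{-\beta sp}\mu(B)$ for $m_0\le n<m_0+k$. Hence $a_{m_0}\lesssim R^{-\beta sp}\mu(B)$. Moreover $b_{m-k}\le a_{m-k}-a_m$, so that

$$a_m\le\frac C{C+1}\,a_{m-k}.$$

Consequently there is $\gamma>0$, independent of $B$ and $h$, such that

$$\big[t_n^{1-s}N_p(\nu_h|_{2B},r_n)\big]^p\le b_n\lesssim(r_n/R)^\gamma R^{-\beta sp}\mu(B).$$

This gives $D(\sigma',p)$ for some $\sigma'>\sigma$, and (b) is proved. $\square$

**Remark.** Under (A2), the bound (2.4) is two-sided, so $\mathcal S$ is comparable to Stein's square function of differences. Lemma 2.1 and Theorem 1(b) show that the range in Theorem 4.1 is then exact as well.

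### 5.2. Anomalous diffusions

**Proposition 5.1.** *Under the assumptions of Theorem 2, there is $\delta>0$ with the following property. If $g\in L^1\cap L^\infty$ and $f=P_1g$ is not constant, then $f^2\notin H^{\sigma,p}$ for every $\sigma>2-\delta$.*

*Proof.* The spaces $H^{\sigma,p}$ decrease in $\sigma$, so it suffices to consider $\sigma<2$. Suppose $f^2\in H^{\sigma,p}$. By Lemmas 2.1 and 3.5,

$$N_p(\nu_f,r)\le C_f\,r^{-\beta(1-s)},\qquad r\le1.\tag{5.2}$$

By [HyK], for some $\rho\in(0,1)$ there are nested Borel partitions $\mathcal Q_k$ of $X$ such that each $Q\in\mathcal Q_k$ contains a ball of radius $c\rho^k$ and lies in a ball $B_Q$ of radius $r=C\rho^k$. Let $D_k=\nu_f(Q)/\mu(Q)$ on $Q\in\mathcal Q_k$. This is a martingale, and $\|D_k\|_p\lesssim N_p(\nu_f,2r)$. Its norms are nondecreasing, and they are positive because $f$ is not constant.

Let $k$ be large, $Q\in\mathcal Q_k$ and $B=B_Q$. On $8B$ write $f=h+G_{8B}Lf$ with $h$ harmonic. By (2.2), (2.3) and (3.3), for any constant $c$,

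$$D_k|_Q\lesssim r^{-\beta}\langle|f-c|^2\rangle_{8B}+r^\beta\sup_{8B}|Lf|^2.\tag{5.3}$$

Let $j\ge1$ and $\varepsilon=\rho^j$. Let $\Theta_Q$ be the maximum of $D_{k+j}$ on $A_1B$, where $A_1$ is a large constant independent of $j$. Any $y\in8B$ is joined to the center of $B$ along a geodesic by $O(1/\varepsilon)$ steps of length at most $\varepsilon r$. By the Poincaré inequality, each step changes the mean of $f$ over balls of radius $\varepsilon r$ by at most $C((\varepsilon r)^\beta\Theta_Q)^{1/2}$. Taking $c=\langle f\rangle_{\varepsilon B}$ and using the Poincaré inequality once more, we get

$$\langle|f-c|^2\rangle_{B(y,\varepsilon r)}\lesssim\varepsilon^{\beta-2}r^\beta\Theta_Q.$$

By covering, the same bound holds for the mean over $8B$.

Insert this in (5.3) and take $L^p$ norms, using

$$\Theta_Q\le\max_{A_1B}D_k+\max_{A_1B}|D_{k+j}-D_k|,\qquad\sup_{8B}|Lf|\lesssim\inf_QM(LP_{1/2}g).$$

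By doubling, the result is

$$\|D_k\|_p\le C\varepsilon^{\beta-2}\|D_k\|_p+C_j\|D_{k+j}-D_k\|_p+C_f\rho^{k\beta},$$

with $C$ independent of $j$. Fix $j$ so that $C\varepsilon^{\beta-2}\le\frac14$. For large $k$ the last term is at most $\frac14\|D_k\|_p$. Hence

$$\|D_{k+j}\|_p\le(1+2C_j)\|D_{k+j}-D_k\|_p.$$

Now $D_k$ is a conditional expectation of $\frac12(D_k+D_{k+j})$. By the uniform convexity of $L^p$, there is $\vartheta<1$, independent of $f$ and $\sigma$, such that

$$\|D_k\|_p\le\|\tfrac12(D_k+D_{k+j})\|_p\le\vartheta\|D_{k+j}\|_p$$

for all large $k$. Comparison with (5.2) gives $\rho^{j\beta(1-s)}\le\vartheta$. This bounds $\sigma$ away from $2$. $\square$

*Proof of Theorem 2.* Nonconstant functions $P_1g$ exist, since $P_1$ is injective on $L^2$. They belong to every $H^{\sigma,p}\cap L^\infty$. So $A(\sigma,p)$ fails for all $\sigma>2-\delta$, and $\sigma_p\le2-\delta$ by Theorem 1(a). Lemma 3.3 gives $\sigma_p>2/p$, and Theorem 1(b) covers the remaining orders. $\square$

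**Remark.** Theorem 2 applies to the Sierpinski gasket, the Vicsek set and the Sierpinski carpets with their geodesic metrics [Ba, BB]. On these spaces, Proposition 5.1 applies to every nonconstant eigenfunction.

### 5.3. Proof of Theorem 3

We use the following theorem of [CJKS]. On such a manifold, for $2<q<\infty$, the Riesz transform is bounded on $L^q$ if and only if

$$\langle|\nabla h|^q\rangle_B^{1/q}\lesssim R^{-1}\langle|h|\rangle_{2B}\tag{5.4}$$

for all balls $B$ of radius $R$ and all $h$ harmonic in $2B$.

Assume $A(2,p)$. For $f$ from Lemma 3.1, the identity $2|\nabla f|^2=2fLf-L(f^2)$ gives

$$\langle|\nabla h|^{2p}\rangle_B^{1/2p}\lesssim R^{-1}\sup_{4B}|h|.$$

Covering by smaller balls and using the $L^1$ mean value inequality, we obtain (5.4) with $q=2p$.

Conversely, suppose the Riesz transform is bounded on $L^{2p}$. Lemma 2.1(b) gives $\|\nabla f\|_{2p}^2\lesssim\|f\|_\infty\|Lf\|_p$ on $H^{2,p}\cap L^\infty$. So the distribution $L(fg)=fLg+gLf-2\nabla f\cdot\nabla g$ satisfies the required $L^p$ bound. On a complete manifold, $H^{2,p}$ consists of all $L^p$ functions whose distributional Laplacian is in $L^p$. This proves $A(2,p)$. $\square$

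## 6. Examples

### 6.1. P.c.f. self-similar sets

Let $K=\bigcup F_iK$ be a connected p.c.f. self-similar set with boundary $V_0$ and a regular harmonic structure with weights $\varrho_i$; see [Ki]. Let $\mu$ be the self-similar measure with weights $\mu_i=\varrho_i^{d_H}$, and let $L$ be the Neumann Laplacian. In the resistance metric, (A1) and (A2) hold with $\beta=d_H+1$ [HK, Ku].

Let $\mathcal H_0$ be the finite dimensional space of functions in $\mathcal F$ that are harmonic off $V_0$, taken modulo constants and normed by $\mathcal E^{1/2}$. For a word $w$, put $A_wh=h\circ F_w$.

**Theorem 6.1.** *Suppose that $F_uK\cap V_0=\emptyset$ and $A_u$ is invertible on $\mathcal H_0$ for some word $u$. For $0<\sigma<2$, the following are equivalent.*

*(a). $A(\sigma,p)$ holds.*

*(b). $H^{\sigma,p}\cap L^\infty$ is closed under multiplication.*

*(c). $\sum_w\mu_w(\mu_w\varrho_w)^{-\sigma p/2}\|A_w\|^{2p}<\infty$, where $w$ runs over all finite words.*

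*Proof.* Let $\Lambda(r)$ consist of the words $w$ with $\varrho_w\le r$ that have no proper prefix with this property. Put

$$Z(r)=\sum_{w\in\Lambda(r)}\mu_w\|A_w\|^{2p}.$$

Since $\|A_w\|\le1$, $Z$ is nondecreasing. So (c) is equivalent to $\sum_{n\ge0}t_n^{-sp}Z(r_n)<\infty$. Factoring words gives, for $r,r'\le1$,

$$Z(rr')\le Z(r)\,Z(r'/\min_i\varrho_i).\tag{6.1}$$

The cells of $\Lambda(r)$ have diameter $O(r)$ and measure $\asymp r^{d_H}$, and a ball of radius $r$ meets boundedly many of them. Also $\nu_h(F_wK)=\varrho_w^{-1}\mathcal E(A_wh)$. So for every word $v$ and $r\le\varrho_v$,

$$\big[r^\beta N_p(\nu_h|_{F_vK},r)\big]^p\asymp\mu_v\sum_{w\in\Lambda(r/\varrho_v)}\mu_w\,\mathcal E(A_wA_vh)^p.\tag{6.2}$$

Clearly (a) implies (b). Assume (b), and let $h\in\mathcal H_0$. Cover $F_uK$ by finitely many admissible balls $B$ with $4B\cap V_0=\emptyset$. By Lemmas 3.1, 2.1 and 3.5,

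$$\sum_{n\ge0}\big[t_n^{1-s}N_p(\nu_h|_{F_uK},r_n)\big]^p<\infty.$$

Let $A_uh$ run through a basis of $\mathcal H_0$. Then (6.2) gives (c).

Assume (c). Then $Z(r)=o(r^{\beta sp})$, so we can fix $r'<1$ with $Z(r'/\min_i\varrho_i)\le\frac12(r')^{\beta sp}$. Iterating (6.1) gives $Z(r)\lesssim r^{\beta s'p}$ for some $s'\in(s,1)$. Given $B=B(x,R)$ and $h$ harmonic in $4B$, cover $2B$ by boundedly many cells $F_vK\subset4B$ with $\varrho_v\asymp R$. For each of them, $A_vh\in\mathcal H_0$ and $\mathcal E(A_vh)\lesssim\sup_{4B}|h|^2$. So (6.2) gives $D(2s',p)$, and Theorem 1 gives (a). $\square$

*Proof of Theorem 4.* The orders $\sigma\ge2$ are excluded by Proposition 5.1. For the others we apply Theorem 6.1.

On the gasket, $\mu_j=\frac13$ and $\varrho_j=\frac35$. The three maps $A_j$ are symmetric, with eigenvalues $\frac35,\frac15$, and they are conjugate by rotations through $2\pi/3$. In particular, every $A_u$ is invertible. Identifying $\mathcal H_0$ isometrically with $\mathbb C$, we may write $A_jz=(2z+e^{2\pi ij/3}\bar z)/5$. Thus

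$$|A_jz|^2=\tfrac1{25}(5+4\cos\phi_j)|z|^2$$

with three equally spaced angles $\phi_j$, and

$$\sum_j|A_jz|^4=\frac{3(25+8)}{625}|z|^4.$$

Hence $\sum_{|w|=n}\|A_w\|^4\asymp(99/625)^n$. For $p=2$, the series in (c) converges exactly when $5^\sigma<625/33$.

On the Vicsek set, $\mu_j=\frac15$ and $\varrho_j=\frac13$. A function in $\mathcal H_0$ is linear on each half-diagonal and constant on the branches attached to it. The central cell has $A_u=\frac13\,\mathrm{id}$. Among the words of length $n$, the $2\cdot3^n-1$ diagonal cells have $\|A_w\|\asymp3^{-n}$, and all others have $A_w=0$. So the series converges exactly when $\frac35\cdot15^{\sigma p/2}\,3^{-2p}<1$. $\square$

### 6.2. Elliptic operators in the plane

Let $L=-\operatorname{div}(a\nabla)$ on $\mathbb R^2$, where $a$ is measurable and symmetric with $\kappa^{-1}\le a\le\kappa$, $\kappa>1$. By Aronson's estimates, (A1) and (A2) hold with $\beta=2$.

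**Theorem 6.2.** *For $0<\sigma<2$, $A(\sigma,p)$ holds for all such $a$ if and only if $\sigma<\frac2\kappa+\frac2p$.*

*Proof.* Harmonic functions satisfy scale invariant Hölder estimates of exponent $1/\kappa$ [PS]. They also satisfy scale invariant $L^q$ gradient estimates for $q<2\kappa/(\kappa-1)$ [As, LN]. So $\sigma_\infty\ge2/\kappa$, and $\sigma_p=2$ for $p<\kappa/(\kappa-1)$. Concavity gives $\sigma_p\ge\min\{2,\frac2\kappa+\frac2p\}$.

In Meyers' example [Me], $a$ has radial eigenvalue $\kappa$ and angular eigenvalue $1/\kappa$, and $h=|x|^{1/\kappa-1}x_1$ is harmonic. For the unit ball $B$, the contribution of $B(0,r)$ gives $r^2N_p(\nu_h|_{2B},r)\gtrsim r^{2/\kappa+2/p}$. So $\sigma_p\le\frac2\kappa+\frac2p$ for this operator. Now apply Theorem 1(b). $\square$

## 7. On the assumption (A2)

In Theorem 1, the lower bound (A2) is used only at the critical order. The following example shows that it is needed there.

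**Example.** For $n\ge2$, let $X=\mathbb R^n\#\mathbb R^n$. We realize it as $\mathbb R\times S^{n-1}$ with metric $d\tau^2+\phi(\tau)^2g_{S^{n-1}}$, where $\phi>0$ is smooth and $\phi(\tau)=|\tau|$ for $|\tau|\ge1$. Then (A1) holds with $\beta=2$, and for $n\ge3$ the Riesz transform is bounded on $L^q$ for $1<q<n$; see [CCH, BCF]. By (3.4), or by Lemma 3.3 when $n=2$, we have $\sigma_p\ge\min\{2,n/p\}$.

The function $h=\int_0^\tau\phi^{1-n}$ is harmonic and grows at most logarithmically. Taking $r=1$ and $R\to\infty$ in $D(\sigma,p)$ gives $1\lesssim R^{n/p-\sigma}\log^2R$. Therefore

$$\sigma_p=\min\{2,n/p\}.$$

In particular, the threshold $n/p$ obtained for this manifold in [BCF] when $p>n$ cannot be raised.

For $n=p=2$ the critical order is $1$. However, $A(1,2)$ holds for every Dirichlet form [FOT, Theorem 1.4.2]. So without (A2) the Leibniz rule can hold at the critical order. $\square$

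## References

[As] K. Astala, *Area distortion of quasiconformal mappings*, Acta Math. 173 (1994).

[Ba] M. T. Barlow, *Diffusions on fractals*, Lecture Notes in Math. 1690, Springer, 1998.

[BB] M. T. Barlow and R. F. Bass, *Brownian motion and harmonic analysis on Sierpinski carpets*, Canad. J. Math. 51 (1999).

[BBR] N. Badr, F. Bernicot and E. Russ, *Algebra properties for Sobolev spaces: applications to semilinear PDE's on manifolds*, arXiv:1107.3826.

[BBW] H. Berens, P. L. Butzer and U. Westphal, *Representation of fractional powers of infinitesimal generators of semigroups*, Bull. Amer. Math. Soc. 74 (1968).

[BCF] F. Bernicot, T. Coulhon and D. Frey, *Sobolev algebras through heat kernel estimates*, arXiv:1505.01442.

[BF] F. Bernicot and D. Frey, *Sobolev algebra through a "carré du champ" identity*, arXiv:1612.00280.

[Br] H. Brezis, *Solutions with compact support of variational inequalities*, Russian Math. Surveys 29 (1974).

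[BST] O. Ben-Bassat, R. S. Strichartz and A. Teplyaev, *What is not in the domain of the Laplacian on Sierpinski gasket type fractals*, J. Funct. Anal. 166 (1999).

[CCH] G. Carron, T. Coulhon and A. Hassell, *Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends*, Duke Math. J. 133 (2006).

[CJKS] T. Coulhon, R. Jiang, P. Koskela and A. Sikora, *Gradient estimates for heat kernels and harmonic functions*, J. Funct. Anal. 278 (2020).

[Co] M. Cowling, *Harmonic analysis on semigroups*, Ann. of Math. 117 (1983).

[CQ1] S. Cao and H. Qiu, *Sobolev spaces on p.c.f. self-similar sets: boundary behavior and interpolation theorems*, arXiv:2002.05888.

[CQ2] S. Cao and H. Qiu, *Equivalence of Besov spaces on p.c.f. self-similar sets*, Canad. J. Math. 76 (2024).

[CR] T. Coulhon and L. G. Rogers, *Sobolev algebra counterexamples*, arXiv:1605.04209.

[CRT] T. Coulhon, E. Russ and V. Tardivel-Nachef, *Sobolev algebras on Lie groups and Riemannian manifolds*, Amer. J. Math. 123 (2001).

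[Da] R. Datko, *Extending a theorem of A. M. Liapunov to Hilbert space*, J. Math. Anal. Appl. 32 (1970).

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet forms and symmetric Markov processes*, 2nd ed., de Gruyter, 2011.

[GH] A. Grigor'yan and J. Hu, *Upper bounds of heat kernels on doubling spaces*, Mosc. Math. J. 14 (2014).

[GHL] A. Grigor'yan, J. Hu and K.-S. Lau, *Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces*, J. Math. Soc. Japan 67 (2015).

[HK] B. M. Hambly and T. Kumagai, *Transition density estimates for diffusion processes on post critically finite self-similar fractals*, Proc. London Math. Soc. 78 (1999).

[HyK] T. Hytönen and A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012).

[Ki] J. Kigami, *Analysis on fractals*, Cambridge University Press, 2001.

[KM1] N. Kajino and M. Murugan, *On singularity of energy measures for symmetric diffusions with full off-diagonal heat kernel estimates*, Ann. Probab. 48 (2020).

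[KM2] N. Kajino and M. Murugan, *On the conformal walk dimension: quasisymmetric uniformization for symmetric diffusions*, Invent. Math. 231 (2023).

[KP] T. Kato and G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988).

[Ku] T. Kumagai, *Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms*, Publ. RIMS 40 (2004).

[LN] F. Leonetti and V. Nesi, *Quasiconformal solutions to certain first order systems and the proof of a conjecture of G. W. Milton*, J. Math. Pures Appl. 76 (1997).

[Me] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[PS] L. C. Piccinini and S. Spagnolo, *On the Hölder continuity of solutions of second order elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa 26 (1972).

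[RST] L. G. Rogers, R. S. Strichartz and A. Teplyaev, *Smooth bumps, a Borel theorem and partitions of smooth functions on p.c.f. fractals*, Trans. Amer. Math. Soc. 361 (2009).

[S1] R. S. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. 16 (1967).

[S2] R. S. Strichartz, *Function spaces on fractals*, J. Funct. Anal. 198 (2003).

[Sh] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).

[St] E. M. Stein, *The characterization of functions arising as potentials*, Bull. Amer. Math. Soc. 67 (1961).

[ST] R. S. Strichartz and S. T. Tse, *Local behavior of smooth functions for the energy Laplacian on the Sierpinski gasket*, Analysis 30 (2010).
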